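# A short proof that procountable groups are not classifiable by countable structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Nies and Paolini proved that the equivalence relation $\ell_\infty$ is Borel reducible to topological isomorphism of procountable groups, even for groups of nilpotency class 2 and odd prime exponent $p$. We give a short direct proof, using inverse limits of direct sums of finite groups. In its simplest form it produces abelian groups, which answers a question of theirs. In a separate last section we extend the construction to show that isomorphism of abelian procountable groups is a universal analytic equivalence relation.

## 1. Introduction

A topological group is *procountable* if it is isomorphic to the inverse limit of a sequence of countable discrete groups with surjective bonding maps. Following [KNT], we present such groups as closed subgroups of $S_\infty=\operatorname{Sym}(\mathbb N)$. The closed subgroups form a standard Borel space, whose Borel sets are generated by the sets $\{G: G\cap O\neq\emptyset\}$ for $O\subseteq S_\infty$ open.

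An equivalence relation $E$ is *Borel reducible* to $F$ if there is a Borel map $f$ with $x\,E\,y\iff f(x)\,F\,f(y)$. The relation $\ell_\infty$ on $\mathbb R^{\mathbb N}$ is given by
$$x\;\ell_\infty\;y\iff \sup_k|x(k)-y(k)|<\infty .$$

**Theorem 1.** *The relation $\ell_\infty$ is Borel reducible to topological isomorphism on each of the following classes:*

*(a) the abelian procountable groups;*

*(b) the procountable groups of nilpotency class 2 and exponent $p$, for any fixed odd prime $p$.*

*Consequently, topological isomorphism on either class, and hence on all procountable groups, is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. In particular, it is not Borel reducible to isomorphism of countable graphs.*

### Previous results

Kechris, Nies and Tent [KNT] asked for the complexity of isomorphism of closed subgroups of $S_\infty$. Theorem 1 for the class of all procountable groups is the main theorem of Gao, Nies and Paolini [GNP, Theorem 1.2], who also prove part (b) [GNP, Section 5].

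Their proof first reduces $\ell_\infty$ to uniform homeomorphism of path spaces of trees, using Cantor–Bendixson ranks and a counting argument with moduli of continuity. It then codes trees by inverse systems of free products or of Mekler groups, and recovers the path spaces from isomorphisms in a pro-category. They ask whether abelian procountable groups are classifiable by countable structures [GNP, Question 1.7].

Dai, Deng, Shi, Wu and Yang [D+] later proved that isomorphism of procountable groups is *universal analytic*: every analytic equivalence relation is Borel reducible to it. Their proof extends the tree construction and counting argument of [GNP]. It adds a universality theorem of Ferenczi, Louveau and Rosendal [FLR] and a functor of Przeździecki from graphs to nonabelian groups. Genevois and Paolini [GP, Section 1] report that universality was also proved by Gao, He, Nies and Paolini. I know that work only through this report, so my comparisons are with [GNP] and [D+].

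### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. It uses no trees, ultrametric spaces, pro-categories or codings of graphs by groups. Equivalent sequences give literally the same topological group. For the converse, one only asks which primes occur as orders of elements in a neighbourhood of the identity. For (b), sizes of conjugacy classes replace orders.

The reduction is self-contained. As in [GNP], the consequence for orbit equivalence relations uses the Kechris–Louveau theorem.

Part (a) answers [GNP, Question 1.7] negatively. Section 3, which is not needed for Theorem 1, determines the exact complexity in the abelian case.

**Theorem 2.** *Every analytic equivalence relation is Borel reducible to topological isomorphism of abelian procountable groups.*

To my knowledge, Theorem 1(a) and Theorem 2 are new.

The construction has familiar sources. Labelling coordinates by distinct primes is a standard device in abelian group theory. The groups are analogues of Köthe sequence spaces, and comparisons of increasing sequences of sets appear in Rosendal's work on $\ell_\infty$ [R].

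## 2. Proof of Theorem 1

### 2.1. The groups

Let $(F_i)_{i\in I}$ be a countably infinite family of nontrivial finite groups, and let $A_0\subseteq A_1\subseteq\cdots$ be sets with union $I$. For $g\in\prod_i F_i$, let $\operatorname{supp} g$ be the set of coordinates at which $g$ is nontrivial. Put
$$G=\Big\{g\in\prod_{i\in I}F_i:\ A_n\cap\operatorname{supp}g\text{ is finite for every }n\Big\},$$
$$U_n=\{g\in G:\ A_n\cap\operatorname{supp}g=\emptyset\}.$$

The map $g\mapsto(g|_{A_n})_n$ identifies $G$ with the inverse limit of the countable groups $\bigoplus_{i\in A_n}F_i$ under the restriction maps, which are surjective. With the inverse limit topology, $G$ is procountable, and the open normal subgroups $U_n$ form a neighbourhood basis of the identity. The countable group $D=\bigoplus_{i\in I}F_i$ is dense in $G$.

For the rest of this section take $I=\mathbb N\times\mathbb Z$. For $x\in\mathbb R^{\mathbb N}$ let
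$$A_n(x)=\{(k,j)\in I:\ j\le x(k)+n\}.$$
These sets increase with $n$ and have union $I$. Write $G_x$ and $U_n(x)$ for the resulting groups. The factors $F_i$, chosen below, do not depend on $x$.

### 2.2. The abelian case

Choose distinct primes $q_i$ for $i\in I$, and let $F_i=\mathbb Z/q_i\mathbb Z$. An element of $G_x$ has order $q_i$ exactly when its support is $\{i\}$. Hence
$$i\in A_n(x)\iff U_n(x)\text{ contains no element of order }q_i. \tag{1}$$

**Claim.** *$x\;\ell_\infty\;y$ if and only if $G_x$ and $G_y$ are topologically isomorphic.*

*Proof.* Suppose $|x(k)-y(k)|\le M$ for all $k$, where $M\in\mathbb N$. Then $A_n(x)\subseteq A_{n+M}(y)$ and $A_n(y)\subseteq A_{n+M}(x)$ for all $n$. So $G_x$ and $G_y$ are the same group with the same topology.

Conversely, let $\varphi\colon G_y\to G_x$ be a topological isomorphism. By continuity there is an $n$ with $\varphi(U_n(y))\subseteq U_0(x)$. Since $\varphi$ preserves orders, (1) gives
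$$A_0(x)\subseteq A_n(y).$$
For every $k$, the pair $(k,\lfloor x(k)\rfloor)$ lies in $A_0(x)$, so $\lfloor x(k)\rfloor\le y(k)+n$. Thus $x-y$ is bounded above by $n+1$. By symmetry, $y-x$ is also bounded above. ∎

### 2.3. Class 2 and exponent $p$

Fix a bijection $\nu\colon I\to\mathbb N$, and now put $q_i=p^{2^{\nu(i)}}$. Let $F_i$ be the Heisenberg group of matrices
$$(a,b,c)=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}$$
over the field with $q_i$ elements. It has nilpotency class 2. It has exponent $p$ because $p\ge 3$, so that $(1+X)^p=1+X^p=1$ for strictly upper triangular $X$. Hence $G_x$ also has class 2 and exponent $p$.

Conjugating $(a,b,c)$ by $(u,v,w)$ gives $(a,b,c+ub-av)$. So every noncentral element of $F_i$ has exactly $q_i$ conjugates.

For $g\in G_x$, let $J$ be the set of coordinates at which $g$ is noncentral. Conjugation acts coordinatewise and $D\le G_x$. Therefore $g$ has infinitely many conjugates in $G_x$ if $J$ is infinite, and exactly $\prod_{l\in J}q_l$ if $J$ is finite. By uniqueness of binary expansions, this number is $q_i$ if and only if $J=\{i\}$.

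Thus every element with exactly $q_i$ conjugates has $i$ in its support, and some such element has support $\{i\}$. It follows that
$$i\in A_n(x)\iff U_n(x)\text{ contains no element with exactly }q_i\text{ conjugates in }G_x. \tag{2}$$
Isomorphisms preserve the number of conjugates. So the Claim holds for these groups too, with (2) in place of (1) in its proof.

### 2.4. The reduction is Borel

We realize $G_x$ as a permutation group in the usual way. We use only that $G_x$ is procountable, that a fixed countably infinite group $D$ is dense in every $G_x$, and that the condition $d\in U_n(x)$ is Borel in $x$ for each $d\in D$ and $n$. The last condition holds because it consists of the finitely many inequalities $j>x(k)+n$ for $(k,j)\in\operatorname{supp}d$.

Enumerate $D$. Identify each coset of $U_n(x)$ with the pair $(n,d)$, where $d$ is the first element of $D$ in that coset. Let $G_x$ act on $\mathbb N\times D$ by left translation on these cosets, fixing all other points. The stabilizer of a coset of $U_n(x)$ is $U_n(x)$. So the action gives a topological embedding
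$$\rho_x\colon G_x\to\operatorname{Sym}(\mathbb N\times D)\cong S_\infty ,$$
whose image is closed because $G_x$ is Polish.

For fixed $d\in D$, the map $x\mapsto\rho_x(d)$ is Borel. Indeed, whether $\rho_x(d)$ sends one given point to another is a finite Boolean combination of conditions $d'\in U_n(x)$. By density, for every open set $O$,
$$\rho_x(G_x)\cap O\ne\emptyset\iff\exists d\in D\ \ \rho_x(d)\in O.$$
Hence $x\mapsto\rho_x(G_x)$ is Borel. This proves (a) and (b).

### 2.5. Orbit equivalence relations

Let $E_1$ be eventual equality of sequences $(u_n)_{n\in\mathbb N}$ of elements of $2^{\mathbb N}$. Kechris and Louveau [KL, Theorem 4.2] proved that $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.

Identify $\mathbb N^2$ with $\mathbb N$. The continuous map $u\mapsto(n\,u_n(m))_{n,m}$ reduces $E_1$ to $\ell_\infty$, because $\sup_m|n\,u_n(m)-n\,v_n(m)|$ equals $n$ if $u_n\ne v_n$ and $0$ otherwise. So $E_1$ is Borel reducible to each isomorphism relation in Theorem 1, and none of them is Borel reducible to such an orbit equivalence relation. Isomorphism of countable graphs is the orbit equivalence relation of a continuous action of $S_\infty$. This completes the proof of Theorem 1. ∎

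## 3. Supplement: proof of Theorem 2

A sequence $b=(b_k)$ of nonzero vectors in the real Banach space $C[0,1]$ is an *unconditional basic sequence* if there is a $K$ such that
$$\Big\|\sum_{k\in N}a_kb_k\Big\|\le K\Big\|\sum_k a_kb_k\Big\|$$
for all $N\subseteq\mathbb N$ and all finitely supported real sequences $a$. Such a sequence is linearly independent.

Write $(b_k)\sim(c_k)$ if $\|\sum a_kb_k\|$ and $\|\sum a_kc_k\|$ agree up to a multiplicative constant independent of $a$. Call $b$ and $c$ *permutatively equivalent* if $(b_k)\sim(c_{\pi(k)})$ for some permutation $\pi$ of $\mathbb N$. We use the following published result.

**Theorem** ([FLR, Theorem 15]). *Every analytic equivalence relation is Borel reducible to permutative equivalence of unconditional basic sequences.*

It therefore suffices to reduce permutative equivalence to isomorphism of abelian procountable groups. This starting point, and the use of logarithms of norms as weights, follow [D+]. Recovering an injection from a homomorphism of abelian groups is in the spirit of [P] and [CT].

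### 3.1. The groups

Let $T$ be the set of nonempty finite injective sequences of natural numbers. Let $V$ be the group of finitely supported functions $T\to\mathbb Q$. For $v\in V$, define $v^0,v^1\in V$ by
$$v^0(t)=v(t),\qquad v^1(t)=\sum_{s\supseteq t}v(s),$$
where $s\supseteq t$ means that $s$ extends or equals $t$.

A *label of length* $n\geq1$ is a triple $(a,j,\varepsilon)$ with $a\in\mathbb Z^n\setminus\{0\}$, $j\in\mathbb Z$ and $\varepsilon\in\{0,1\}$. Assign a label to each prime so that every label is used infinitely often. Let $I$ be the set of pairs $(q,t)$, where $q$ is prime and $t\in T$ has the same length as the label of $q$. Put $F_{(q,t)}=\mathbb Z/q\mathbb Z$. For $g\in\prod_{i\in I}F_i$, call $g(q,\cdot)$ the *$q$-row* of $g$.

For an unconditional basic sequence $b$, put
$$w_b(a,t)=\log\Big\|\sum_{k<|t|}a_kb_{t(k)}\Big\|,$$
$$A_m(b)=\{(q,t)\in I:\ |j-w_b(a,t)|\le m,\text{ where }(a,j,\varepsilon)\text{ is the label of }q\}.$$
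The construction in Section 2.1 gives abelian groups $G_b$, $U_m(b)$ and $D$.

For $v\in V$, define $\hat v\in\prod_{i\in I}F_i$ by
$$\hat v(q,t)=v^\varepsilon(t)\bmod q,$$
where $\varepsilon$ comes from the label of $q$. At the finitely many pairs where $q$ divides the denominator of $v^\varepsilon(t)$, use the value $0$. The map $v\mapsto\hat v$ is additive modulo $D$, so
$$L_b=G_b+\{\hat v:v\in V\}$$
is a group. Topologize it so that $G_b$, with its given topology, is an open subgroup.

Each quotient $L_b/U_m(b)$ is countable. Also $L_b=\varprojlim_m L_b/U_m(b)$, since any compatible sequence of cosets can be translated into $G_b$. So $L_b$ is an abelian procountable group. It has three further properties.

**(i)** *Suppose $g\in\hat v+G_b$ and $v^\varepsilon(t)\ne0$. Then for every label $(a,j,\varepsilon)$ of length $|t|$, some prime $q$ with this label satisfies $g(q,t)\neq0$.*

The infinitely many pairs $(q,t)$ in which $q$ has this label all lie in a single $A_m(b)$. So $g-\hat v$ vanishes at all but finitely many of them, whereas $\hat v$ vanishes at only finitely many.

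**(ii)** *The map $v\mapsto\hat v+G_b$ is an isomorphism $V\to L_b/G_b$, and $G_b$ is the closure of the torsion subgroup of $L_b$.*

The map is injective by (i) with $g=0$. For the second assertion, $V$ is torsion-free, $G_b$ is closed, and the torsion group $D$ is dense in $G_b$.

**(iii)** *An element $g\in L_b$ has zero $q$-row if and only if $g\in qL_b$.*

Elements of $qL_b$ have zero $q$-row. Conversely, suppose $g$ has zero $q$-row. Since $V$ is divisible, $g=qh+g'$ with $h\in L_b$ and $g'\in G_b$. Then $g'$ has zero $q$-row, so it can be divided by $q$ coordinatewise without changing its support. Hence $g'\in qG_b$.

Finally, the fixed countable group $D+\{\hat v:v\in V\}$ is dense in $L_b$ and, by (ii), meets $G_b$ in $D$. So one of its elements lies in $U_m(b)$ exactly when its support is finite and misses $A_m(b)$. This condition is Borel in $b$. By Section 2.4, $b\mapsto L_b$ is realized by a Borel map into the closed subgroups of $S_\infty$.

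### 3.2. Permutative equivalence gives an isomorphism

Suppose $(b_k)\sim(c_{\pi(k)})$. Then there is an $M\in\mathbb N$ with $|w_b(a,t)-w_c(a,\pi\circ t)|\le M$ for all $a$ and $t$. The permutation $(q,t)\mapsto(q,\pi\circ t)$ of $I$ sends $A_m(b)$ into $A_{m+M}(c)$, and its inverse sends $A_m(c)$ into $A_{m+M}(b)$.

The induced automorphism of $\prod_iF_i$ therefore maps $G_b$ homeomorphically onto $G_c$. It also preserves $\{\hat v:v\in V\}$, because $t\mapsto\pi\circ t$ is an automorphism of $(T,\subseteq)$. Hence $L_b\cong L_c$.

### 3.3. An isomorphism gives permutative equivalence

Let $\varphi\colon L_b\to L_c$ be a topological isomorphism. By (ii), $\varphi(G_b)=G_c$. By (iii),
$$\text{if $g$ and $h$ have the same $q$-row, then so do $\varphi(g)$ and $\varphi(h)$.}\tag{3}$$

For $n\ge1$, let $s_n=(0,1,\dots,n-1)$, let $\delta_n\in V$ be the indicator function of $\{s_n\}$, and put $g_n=\hat\delta_n$. Define $u_n\in V$ by $\varphi(g_n)\in\hat u_n+G_c$. Then $u_n\neq0$, since $g_n\notin G_b$.

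*Finding an injection.* The $q$-row of $g_n$ is zero whenever the label of $q$ has $\varepsilon=0$ and length different from $n$. By (3) and (i), $u_n$ is supported on sequences of length $n$.

The elements $g_n$ and $g_{n+1}$ have the same $q$-row whenever the label of $q$ has $\varepsilon=1$ and length $n$. By (3) and (i), $(u_{n+1}-u_n)^1(t)=0$ for $|t|=n$. That is,
$$u_n(t)=\sum_{s\supseteq t,\ |s|=n+1}u_{n+1}(s).$$
So every sequence in the support of $u_n$ extends to one in the support of $u_{n+1}$. Choosing successive extensions gives an injection $\sigma\colon\mathbb N\to\mathbb N$ with $u_n(\sigma{\upharpoonright}n)\ne0$ for all $n\geq1$.

*Comparing norms.* Choose $m$ with $\varphi(U_m(b))\subseteq U_1(c)$. Given $a\in\mathbb Z^n\setminus\{0\}$, put $t=\sigma{\upharpoonright}n$ and $j=\lfloor w_c(a,t)\rfloor$. By (i), some prime $q$ with label $(a,j,0)$ satisfies $\varphi(g_n)(q,t)\ne0$.

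Let $e\in D$ have value $1$ at $(q,s_n)$ and $0$ elsewhere. It has the same $q$-row as $g_n$, so $\varphi(e)(q,t)\neq0$ by (3). Since $(q,t)\in A_1(c)$, we get $\varphi(e)\notin U_1(c)$, and hence $e\notin U_m(b)$. This means that $(q,s_n)\in A_m(b)$, so
$$|w_b(a,s_n)-w_c(a,\sigma{\upharpoonright}n)|\le m+1.$$
The bound is independent of $n$ and $a$. By homogeneity and continuity it extends to nonzero real vectors $a$. Thus $(b_k)\sim(c_{\sigma(k)})$.

*Making it a permutation.* By symmetry, there is also an injection $\tau$ with $(c_k)\sim(b_{\tau(k)})$. We finish with Mityagin's Cantor–Bernstein argument [M]. The proof of the Cantor–Bernstein theorem gives a set $N\subseteq\mathbb N$ and a permutation $\pi$ that equals $\sigma$ on $N$ and $\tau^{-1}$ off $N$. The sequences $(b_k)$ and $(c_{\pi(k)})$ are then equivalent on $N$, and also on its complement.

By unconditionality, for each of these sequences the norm of a linear combination is comparable to the sum of the norms of its parts on $N$ and off $N$. Hence $(b_k)\sim(c_{\pi(k)})$. This proves Theorem 2. ∎
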